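# Stationary states of the gamma-driver and a dynamical shift damping for unequal mass black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The gamma-driver shift of moving puncture simulations contains a damping parameter $\eta$ that should scale with the inverse mass of each black hole. Existing position dependent choices rest on numerical experiments. We introduce a damping built from the extrinsic curvature, which needs neither the individual masses nor the positions, and prove what it does to the coordinates of a Schwarzschild trumpet. For any damping profile, the standard driver has at most one stationary state in which the shift is slower than the longitudinal gauge waves. Its coordinate radius grows with $\eta$. For constant damping this state exists if $\eta M\le2$ and does not exist if $\eta M\ge40$. With the new damping it exists for either mass of a binary, is linearly stable in spherical symmetry, and obeys bounds independent of the mass ratio.

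## 1. Introduction

Long black hole evolutions became possible once a singularity avoiding lapse was paired with a shift that counteracts the stretching of the slices. The combination of 1+log slicing and the gamma-driver [1] underlies the moving puncture method [2, 3]. Its damping parameter suppresses gauge oscillations, but it also changes the coordinate size of the horizon [4]. Since $\eta$ is an inverse length, no single value suits two very different black holes.

Müller and Brügmann [5] addressed this with

$$
\eta=\hat R_0\,\frac{\sqrt{\tilde\gamma^{ij}\partial_i\psi^{-2}\,\partial_j\psi^{-2}}}{(1-\psi^{-2})^2},\tag{1}
$$

where $\psi$ is the conformal factor and $\hat R_0\approx1.31$. They derived the limit $1/M$ at a Schwarzschild puncture and evolved binaries of mass ratio up to 4:1. They also reported outgoing noise in $\eta$ and a slowly decaying shoulder in the shift. The noise was later traced to the small denominator of (1) [6].

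Several remedies followed. Müller, Grigsby and Brügmann [6] and Rosato, Healy and Lousto [7] prescribed $\eta$ from the masses and tracks of the punctures. Lousto *et al.* [8] changed the exponents in (1). Schnetter [9] showed that large $\eta$ limits the time step. Alic *et al.* [10] evolved $\eta$ by a relaxation equation with (1) in its source. Simulations now reach mass ratio 128:1 [7].

Much less is known analytically. The stationary slicing is understood [11–13], and Brown [14] constructed stationary gamma-driver coordinates on it numerically for $\eta=0$. We know of no published theorem on the existence, uniqueness or stability of the coordinates selected by the damped standard driver.

In this paper we prove such theorems and use them to replace (1) by a damping with guaranteed properties. The key observation is that the stationary driver obeys a comparison principle when written for the enclosed coordinate volume. The theorems concern a single non-spinning black hole, while the formula and its structural properties need no symmetry. We report no simulations.

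## 2. Dynamical damping in the shift equation

### 2.1. Analytical setup

With $\partial_0=\partial_t-\beta^i\partial_i$, the gauge conditions are $\partial_0\alpha=-2\alpha K$ and the integrated gamma-driver [15],

$$
\partial_0\beta^i=\tfrac34\tilde\Gamma^i-\eta\beta^i .\tag{2}
$$

The slicing does not depend on the shift. We may therefore fix it and treat (2) as an exact equation for the spatial coordinates, as in [13, 16].

We take the stationary 1+log trumpet [11–13] and set $M=1$ until Section 3.6. Let $R$ be the areal radius, $y=1/R$, and $h$ the proper length of the Killing shift. The 3-metric is $dR^2/\alpha^2+R^2d\Omega^2$, and

$$
\alpha^2=1-2y+h^2,\qquad h=Qy^2,\qquad Q=Ce^{\alpha/2},\tag{3}
$$

with $C^2=(3+\sqrt{10})^3e^{3-\sqrt{10}}/128=1.5543$. The lapse increases smoothly from a simple zero at $R_0=1.3124$ to 1 at infinity. It equals $\alpha_c=\sqrt{10}-3$ at $R_c=1/(4\alpha_c)=1.5406$. We write $Q_\infty=C\sqrt e=2.0555$.

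Define $u\in\mathbb R$ by $du=dR/(\alpha R)$, normalized so that the isotropic radius $\rho=e^u$ has $\rho/R\to1$. The puncture is at $u=-\infty$. Subscripts $u$ and $t$ denote derivatives. Then

$$
\partial_0=\partial_t-b\,\partial_u,\qquad b=Qy^3,\qquad \kappa:=\frac{\alpha_u}{2\alpha}\ge0,\qquad p:=-\frac{b_u}{b}=\alpha(3-\kappa).
$$

Differentiating (3) gives

$$
\alpha_u=y-(2-\kappa)h^2 .\tag{4}
$$

We need three elementary facts.

**(T1)** *$\kappa\le3/2$. Hence $p>0$, both $b$ and $h$ decrease, and $b\le b_0:=b(R_0)=0.5515$.* Equations (3) and (4) give $(2\alpha-h^2)(3-2\kappa)=\alpha^2+6\alpha-1$. The right side changes sign only at $R_c$. So does $2\alpha-h^2$, which is negative at $R_0$ and positive at infinity.

**(T2)** *$\alpha\le1-y$, or equivalently $h\le y$.* For $R\le R_c$ this follows from $\alpha_c<1-1/R_0$. For $R>R_c$, equality would require $R^2e^{1/R}=eC^2<4.3$. But $R^2e^{1/R}$ increases and exceeds $4.5$ at $R_c$.

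**(T3)** *At $R=2$ we have $0.36<\alpha<0.39$, and $\kappa<1/2$ for $R\ge2$.* The first bound follows by inserting $0\le\alpha\le1/2$ into $\alpha=Ce^{\alpha/2}/4$ twice. For the second, (4) gives
$$(2\alpha-h^2)(\tfrac12-\kappa)=\alpha+\tfrac32h^2-y\ge0.36+3y^4-y>0 .$$

### 2.2. Using $K_{ij}$ to determine the local mass scale

References [5, 6, 10] use the second order driver $\partial_0^2\beta^i=\frac34\partial_0\tilde\Gamma^i-\eta\,\partial_0\beta^i$. For variable $\eta$ this is not equivalent to (2). The difference $F^i=\partial_0\beta^i-\frac34\tilde\Gamma^i+\eta\beta^i$ obeys

$$
\partial_0F^i=\beta^i\,\partial_0\eta .
$$

A passing disturbance of $\eta$ can therefore leave a lasting force on the shift. We want a damping without this memory and without a small denominator.

The extrinsic curvature has the dimension of $\eta$ and is finite and nonzero at a trumpet. We propose

$$
\begin{aligned}
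\partial_0\beta^i&=B^i,\\
\partial_0B^i&=\tfrac34\partial_0\tilde\Gamma^i-\eta B^i-\beta^iS(S-\eta),\\
\partial_0\eta&=S(S-\eta),\qquad S=\sqrt{\eta_\infty^2+K_{ij}K^{ij}} .
\end{aligned}\tag{5}
$$

Here $K_{ij}K^{ij}=\tilde A_{ij}\tilde A^{ij}+K^2/3$, the constant $\eta_\infty>0$ is the damping far from the holes, and initially $\eta=S$. Relaxing $\eta$ toward a source is the idea of [10]. The source, the local relaxation rate and the last term in the equation for $B^i$ are new.

Three properties hold in any evolution.

- The system gives $\partial_0F^i=0$. Conformally flat data with $\beta^i=B^i=0$ thus satisfy (2) for all times.
- The added terms are smooth and contain no derivatives, and $\eta$ is merely advected. The principal symbol is that of the constant $\eta$ system plus a decoupled scalar block. The system is strongly hyperbolic wherever the constant $\eta$ system is [17, 18].
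- Along each normal line, $\eta$ stays between $\eta_\infty$ and the past maximum of $S$. A far zone pulse therefore changes $\eta$ by at most $\max K_{ij}K^{ij}/(2\eta_\infty)$, with no amplification by distance.

On the trumpet, $K^\theta{}_\theta=K^\phi{}_\phi=b$ and $K=\kappa b$, so

$$
K_{ij}K^{ij}=b^2\left[2+(2-\kappa)^2\right]\le6b^2 .
$$

At the puncture (4) gives $2-\kappa=1/(2-R_0)$, and hence $K_{ij}K^{ij}=1.252$. The stationary equation $b\eta_u=S(\eta-S)$ has exactly one bounded solution,

$$
\eta(u)=\int_u^\infty S\,\frac Sb\,\exp\left(-\int_u^{u'}\frac Sb\,du''\right)du' .
$$

This is a weighted average of $S$ over larger radii.

We also need a lower bound. By (4) and (T2), $2\alpha\kappa\le1-\alpha$, so $p\le(3-\kappa)/(1+2\kappa)$. With $s=S/b$,

$$
s^2-s\ge\tfrac34s^2-1\ge\tfrac72-3\kappa+\tfrac34\kappa^2\ge\frac{3-\kappa}{1+2\kappa}\ge p .
$$

The third step is equivalent to $\frac12+\kappa(5-\frac{21}4\kappa+\frac32\kappa^2)\ge0$, and the quadratic has no real zero. Thus $\lambda=\eta/b$ satisfies $\lambda_u=(p+s)\lambda-s^2\le(p+s)(\lambda-1)$. If $\lambda$ were below 1 anywhere, it would become negative further out.

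In summary, the stationary damping of (5) satisfies

$$
\max(\eta_\infty,b)\le\eta\le\sqrt{\eta_\infty^2+6b^2},\qquad
\eta\to\begin{cases}\sqrt{\eta_\infty^2+1.252},&u\to-\infty,\\ \eta_\infty,&u\to\infty.\end{cases}\tag{6}
$$

## 3. Results

We now determine which coordinates the driver (2) selects. Throughout, $\eta(u)\ge0$ is a bounded continuous profile. This includes constant damping and (6), neither of which depends on the spatial coordinates.

### 3.1. Single Schwarzschild black hole

Let $r(t,u)$ be the coordinate radius of the grid and $w=r_u/r>0$. The conformal metric has radial eigenvalue $w^{-4/3}$ and tangential eigenvalue $w^{2/3}$. We have $\beta^r=-\partial_0r$, and $\tilde\Gamma^i=-\partial_j\tilde\gamma^{ij}$ gives

$$
\tilde\Gamma^r=-\partial_r\big(w^{4/3}\big)-\frac2r\big(w^{4/3}-w^{-2/3}\big).
$$

In terms of $v=r^3/3$ and $P=v_u=r^3w$, equation (2) becomes

$$
\partial_0^2v+\eta\,\partial_0v-\frac{2(\partial_0v)^2}{3v}=3\big(P^{1/3}\big)_u-\frac{P^{4/3}}{2v}-\frac{9v}{2P^{2/3}} .\tag{7}
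$$

Its characteristic speeds are $du/dt=-b\pm c$, with $c=P^{-1/3}$. For time independent $r$, the squared Mach number is

$$
\mu=b^2/c^2=b^2r^2w^{2/3}=\tilde\gamma_{ij}\beta^i\beta^j ,
$$

and (7) takes the two equivalent forms

$$
(1-\mu)(\log P)_u=\tfrac32(w+w^{-1})-(2w+p+\eta/b)\mu ,\tag{8}
$$

$$
(1-\mu)w_u=\tfrac32(1-w^2)-br^2w^{5/3}\left[\eta+b(p-w)\right].\tag{9}
$$

A *stationary state* is a $C^2$ solution on $\mathbb R$ with $r\to0$ at the puncture and $r/\rho\to1$ at infinity. It is *subsonic* if $\mu<1$ everywhere. If this fails, outgoing gauge characteristics stall at a sphere with $\mu=1$, and disturbances from inside cannot leave.

The following four estimates hold for every subsonic solution on an interval $(-\infty,u_1)$ with $r\to0$ at the puncture.

**(A)** The quantity $\Phi=w^{4/3}(1-2\mu/3)$ obeys

$$
\Phi_u=2w^{1/3}(1-w^2)-\tfrac43\eta br^2w^2 .
$$

Where $\Phi>1$ this gives $\Phi_u\le-2\Phi^{1/4}(\Phi^{3/2}-1)$, which forces blow-up at a finite smaller $u$. Hence

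$$
\Phi\le1,\qquad w^2(1-\mu)\le1,\qquad w\le3^{3/4}.\tag{10}
$$

The second bound uses $(1-2\mu/3)^{3/2}\ge1-\mu$.

**(B)** Where $\mu\le\mu_*<1$, equation (9) gives

$$
|w-1|_u\le-\tfrac32|w-1|+c_1br^2,\tag{11}
$$

with $c_1$ depending only on $\mu_*$ and $\sup\eta$. Thus $w-1=O(r^2)$ at the puncture, and $r/\rho$ has a limit $k>0$ there. If the solution is global and $r/\rho$ is bounded, then $w-1=O(e^{-u})$ at infinity, and $r/\rho$ has a limit $\Lambda>0$.

**(C)** If $\eta\ge b$, then wherever $w>1$ we have $(1-\mu)w_u\le(w-1)[\mu w-\frac32(w+1)]<0$. Since $w\to1$ at the puncture, $w\le1$ everywhere. For a stationary state this implies $r\ge\rho$.

**(D)** If $\eta\ge\eta_0>0$, put $\zeta=\eta_0br^2w^{5/3}$. Wherever $\zeta\ge3/2$, equation (9) gives

$$
(1-\mu)\,\zeta_u/\zeta\le-w\left(\tfrac12+\tfrac\mu3\right)-p\left(1+\tfrac{2\mu}3\right)<0 .
$$

Since $\zeta\to0$ at the puncture,

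$$
\eta_0\,b\,r^2w^{5/3}\le\tfrac32 .\tag{12}
$$

### 3.2. Uniqueness and dependence on the damping

We next compare two solutions, following the classical argument for cooperative systems of ordinary differential equations. Let $r_1,r_2$ be subsonic solutions with dampings $\eta_1\ge\eta_2$, where only $\eta_2$ need be bounded. Assume that both satisfy $w^2(1-\mu)\le1$, and $w-1=O(e^{-u})$ at infinity. Set

$$
X=\log(v_2/v_1),\qquad Y=\log(P_2/P_1),
$$

and suppose that $X,Y>0$ at some $u_0$. We show that $\Lambda_2>\Lambda_1$.

Write (8) as $(\log P)_u=G(w,\mu,\eta)$, suppressing the dependence on $u$. We have $\mu_2=\mu_1e^{2Y/3}$ and $w_2=w_1e^{Y-X}$. Since $G$ decreases with $\eta$,

$$
Y_u\ge\big[G(w_2,\mu_2,\eta_2)-G(w_1,\mu_2,\eta_2)\big]+\big[G(w_1,\mu_2,\eta_2)-G(w_1,\mu_1,\eta_2)\big].
$$

The first bracket equals

$$
\frac{w_2-w_1}{1-\mu_2}\left\{\frac32\Big(1-\frac1{w_1w_2}\Big)-2\mu_2\right\}.
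$$

While $Y>0$ we have $\mu_2>\mu_1$, and therefore $w_1w_2(1-\mu_2)\le1$. The braces are then at most $-\mu_2/2$. So the first bracket is $-f_1(Y-X)$ with $f_1\ge0$.

The second bracket is at least $-f_2Y$, with $f_2=O(\mu_2+\mu_2/b)$. Both $f_1$ and $f_2$ are locally bounded and $O(e^{-u})$ at infinity. As long as $X,Y>0$, it follows that

$$
Y_u\ge-(f_1+f_2)Y .
$$

Hence $Y$ stays above a positive constant, and $v_2-v_1$ keeps increasing, so $X$ stays positive. Since $P_i/\rho^3\to\Lambda_i^3$, we obtain $\Lambda_2>\Lambda_1$.

Now suppose that $r_2\to0$ at the puncture and that $r_2>r_1$ somewhere. Then $v_2-v_1$ is positive and has positive derivative at some point, so the argument above applies. We have proved

$$
\eta_1\ge\eta_2,\quad\Lambda_1\ge\Lambda_2,\quad r_2(-\infty)=0\quad\Longrightarrow\quad r_1\ge r_2 .\tag{13}
$$

If $\eta_1>\eta_2$ everywhere, the inequality is strict. Indeed, at a point of equality $X=Y=0$ and $Y_u>0$, so $r_2$ would exceed $r_1$ just beyond it.

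**Theorem 1.** *Every bounded continuous profile $\eta\ge0$ has at most one subsonic stationary state. If $\eta_1\ge\eta_2$ and both states exist, then $r_1\ge r_2$ on every sphere, strictly so if $\eta_1>\eta_2$ everywhere.*

For stationary states, this proves the growth of the horizon radius with $\eta$ that was measured at finite time in [4].

### 3.3. Existence for moderate damping

Let $0\le\eta_0\le2$ and $a=\max(1,\eta_0)$, and assume

$$
\eta_0\le\eta\le\sqrt{a^2+6b^2}.\tag{14}
$$

We construct an upper barrier, use it to exclude sonic points, and then shoot from the puncture.

**The barrier.** Put

$$
\bar r=R+d,\qquad d=1.05a-1\in[0.05,1.1],\qquad\omega=\frac1{1+dy}.
$$

Then $\bar w=\alpha\omega\le1$ and $\bar w_u=\omega\alpha_u+\alpha^2\omega(1-\omega)\ge0$. By (T2) and (T3), $\bar\mu=h^2\omega^{-4/3}\alpha^{2/3}$ is below $0.45$ for $R\ge2$ and below $0.65$ for $R\le2$.

The function $\bar r$ solves (9) for some damping $\bar\eta$, and we claim that $\bar\eta\ge\eta$. Drop the favorable term $\bar\mu\bar w_u$, eliminate $\alpha^2$ and $\alpha_u$ by (3) and (4), and divide by $y\omega$. It then suffices to show

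$$
T\big[\eta+b(p-\bar w)\big]+\frac{h^2}{y}\Big(\kappa+\frac\omega2-1\Big)\le1+\omega+\frac d2(3+\omega),\tag{15}
$$

where $T=Q\alpha^{5/3}\omega^{-4/3}$. The square bracket is at most $a+3b(b+\alpha)$.

For $R\ge2$, the second term on the left is negative by (T3). From (T2) we have $b\le y^2$ and $Q\le Q_\infty e^{-y/2}$. For $y\le1/2$ these give

$$
3b(b+\alpha)\le3Q_\infty y^3e^{-y}\le1.9y^2,\qquad T\le Q_\infty(1-y)(1+1.1y)e^{-0.8y}.
$$

On this range $(1-y)(1+1.1y)(1+1.9y^2)\le1+0.33y$. The left side of (15) is therefore at most $aQ_\infty e^{-0.47y}$. The right side is

$$
2(1+d)-(1-\omega)(1+d/2)\ge2.1a(1-0.41y).
$$

By convexity it is enough to compare at $y=0$ and $y=1/2$. There $2.056<2.1$ and $1.626<1.669$.

For $R\le2$ we have $\alpha<0.39$ and $y<0.762$. Hence $T\le0.316(1+0.762d)^{4/3}\le0.316(1+1.14d)$. The square bracket is at most $a+3b_0^2+4/9<a+1.36$, and the second term is at most $y$. Since $\omega>0.54$, it suffices that

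$$
0.316(1+1.14d)(a+1.36)+0.762\le1.54+1.77d .
$$

The left side is convex in $a$ and the right side is linear. At $a=1$ and $a=2$ the inequality holds because $1.56<1.62$ and $3.16<3.48$. This proves (15).

**No sonic points below the barrier.** Consider a subsonic solution from the puncture with $r\le\bar r$. Both $b$ and $b\bar r=h(1+dy)$ are largest at $R_0$. If $\eta_0\le1$, then (10) gives

$$
\mu^2(1-2\mu/3)\le(br)^4\le b_0^4(R_0+0.05)^4<0.32 .
$$

The left side increases to $1/3$ at $\mu=1$. If $1\le\eta_0\le2$, then (12) gives

$$
\mu^{5/2}\le\frac{3b^4r^3}{2a}\le\frac{3b_0^4(R_0+d)^3}{2a}<0.98 ,
$$

the worst case being $a=2$. In both cases $\mu\le\mu_*$ for a universal $\mu_*<1$.

Moreover $br^2\le\omega^{-2}<3.4$ and $\eta+bp<3.4$. The right side of (9) is thus positive at $w=1/4$, and so $w\ge1/4$.

**Shooting.** For each $k>0$ there is a unique solution near the puncture with $r/\rho\to k$, and it depends continuously on $k$. To see this, write (9) as

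$$
(w-1)_u+3(w-1)=O\big((w-1)^2\big)+O(r^2),\qquad r=k\rho\exp\int_{-\infty}^u(w-1)\,du'.
$$

Variation of constants gives a contraction in the norm $\sup e^{-2u}|w-1|$ for sufficiently negative $u$. The solution continues until $\mu$ approaches 1, because $w$ is bounded and cannot reach zero.

Let $\mathcal K$ be the set of $k$ for which the solution is global and subsonic, with $r/\rho$ bounded. On an interval $[u_1,u]$ with $\mu\le1/2$, integration of (11) and the bound (10) give

$$
\int_{u_1}^u|w-1|\,du'\le\tfrac23|w(u_1)-1|+\tfrac23c_1\sup\Big(\frac r\rho\Big)^2\int_{u_1}^\infty b\rho^2\,du',\qquad \mu\le\sqrt3\,(b\rho)^2\Big(\frac r\rho\Big)^2 .
$$

The first left side controls the variation of $\log(r/\rho)$. Also, $b\rho^2$ is integrable on $\mathbb R$, and $b\rho$ is bounded and tends to zero at infinity. Two continuity arguments follow. With $u_1=-\infty$, all small $k$ lie in $\mathcal K$ and have $\Lambda(k)\le2k$. With $u_1$ large, $\mathcal K$ is open and $\Lambda$ is continuous on it.

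Let $(0,k_*)$ be the maximal interval in $\mathcal K$ on which $\Lambda<1$. On it, (13) gives $r\le\bar r$, and hence $\mu\le\mu_*$ and $w\ge1/4$. The last bound implies $\int_{-\infty}^0r^2du\le2\bar r(0)^2$. By (11), $\log k$ is then bounded above, so $k_*$ is finite.

The solution at $k_*$ inherits the same bounds by continuous dependence. It therefore belongs to $\mathcal K$, and maximality forces $\Lambda(k_*)=1$.

**Theorem 2.** *Every profile satisfying (14) has a subsonic stationary state, with $r\le R+1.05a-1$ and $w\ge1/4$. In particular, such a state exists for every constant $\eta$ with $0\le\eta M\le2$.*

### 3.4. Breakdown for strong damping

Now let $\eta\ge40$ be constant, and suppose that a subsonic stationary state exists. We bound its radius $r_c$ at $R=R_c$ from both sides.

**Lower bound.** For $R\ge8/3$ we have $\alpha\ge\sqrt{1-2y}\ge1-4y/3$. Together with (C), this gives $r\ge\rho\ge R-4/3$. Inequality (12) is equivalent to

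$$
(r^{6/5})_u\le\tfrac65\left(\frac3{2\eta b}\right)^{3/5}.
$$

We integrate from $R_c$ to $R_1=5\eta/4\ge50$, using $b^{-3/5}du=Q^{-3/5}\alpha^{-1}R^{4/5}dR$.

On $[R_c,8/3]$, the bounds $Q\ge C$ and $\alpha\ge\alpha_c$ make $\int b^{-3/5}du$ less than $11.1$. Beyond $8/3$,

$$
Q^{-3/5}\alpha^{-1}\le\frac{0.65\,e^{0.4y}}{1-4y/3}\le0.65(1+3.6y).
$$

The whole integral is thus at most $11.1+0.65(\frac59R_1^{9/5}+4.5R_1^{4/5})\le0.43R_1^{9/5}$. It follows that

$$
r_c^{6/5}\ge(R_1-4/3)^{6/5}-0.753R_1^{6/5}\ge0.215R_1^{6/5},
$$

and so $r_c>\eta/3$.

**Upper bound.** Let $u_c$ and $b_c=0.3698$ be the values of $u$ and $b$ at $R_c$. On $[u_c-\frac13,u_c]$ we have $b\ge b_c$, $p<1/2$ and $w\le1$. Subsonicity gives $(r^3)_u=3P<3b_c^{-3}$, so $(br)^3\ge(b_cr_c)^3-1$ on this interval.

Insert $\mu_u/\mu=\frac23(\log P)_u-2p$ and $1/w=(br)^3\mu^{-3/2}$ into (8). The result is

$$
(1-\mu)\mu^{1/2}\mu_u\ge(b_cr_c)^3-1-\frac43-\frac{2\eta}{3b_c}.
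$$

The integral of the left side over the interval is at most $\int_0^1(1-\mu)\mu^{1/2}d\mu=4/15$. Hence $r_c^3\le62+36\eta$. For $\eta\ge40$ this contradicts $r_c^3>\eta^3/27$.

**Theorem 3.** *There is no subsonic stationary state for constant $\eta$ with $\eta M\ge40$.*

This obstruction belongs to the continuum equations. Unlike the instability explained in [9], it is unaffected by a smaller time step.

### 3.5. Behavior of perturbations

We linearize (7) about any subsonic stationary state. For $\varphi=\delta v=r^2\delta r$ we find

$$
\varphi_{tt}-2b\varphi_{tu}+(\eta+4bw)\varphi_t=(\mathcal A\varphi_u)_u+E\varphi_u-U\varphi ,\tag{16}
$$

where

$$
\begin{aligned}
\mathcal A&=c^2(1-\mu),\\
E&=c^2(w^{-1}-2w)-pb^2+b(\eta+4bw),\\
U&=\tfrac92c^2\big[1-w^2(1-\mu)\big]+\tfrac32b^2w^2 .
\end{aligned}
$$

By (10), $U\ge\frac32b^2w^2>0$. Define a weight $\sigma>0$ by $\sigma_u/\sigma=E/\mathcal A$. By (B), $\sigma$ is comparable to $1/r$ at the puncture, and $\sigma\mathcal A\to0$ at infinity.

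We consider classical solutions whose initial data vanish at large $r$. We require $\delta r/r$, $\partial_r\delta r$ and $\partial_t\delta r$ to stay bounded near the puncture on bounded time intervals. The energy

$$
\mathcal E=\tfrac12\int\sigma\big(\varphi_t^2+\mathcal A\varphi_u^2+U\varphi^2\big)\,du
$$

is then finite. The boundary flux is $O(r^2)$ at the puncture, and it vanishes at infinity by finite propagation speed. Multiplying (16) by $\sigma\varphi_t$ gives

$$
\frac{d\mathcal E}{dt}=-\int\sigma\,\frac{\eta+b(2w+w^{-1}-p)}{1-\mu}\,\varphi_t^2\,du .\tag{17}
$$

Since $2w+w^{-1}\ge2\sqrt2$, the coefficient is positive whenever

$$
\eta>(p-2\sqrt2)\,b .\tag{18}
$$

This is a weak condition. Because $p\le3(1-y)$ and $b\le Q_\infty y^3$, it holds if $\eta\ge b/5$, and also if $\eta\ge10^{-5}$.

Under (18), the perturbation also decays. Take any sequence $t_n\to\infty$. The energy bound makes the translates $\varphi(t_n+t,u)$ precompact for local uniform convergence. By (17), any limit is time independent. It has finite energy and solves $(\sigma\mathcal A\varphi_u)_u=\sigma U\varphi$.

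For such a limit, $g=\sigma\mathcal A\varphi\varphi_u$ is nondecreasing, since $g_u=\sigma\mathcal A\varphi_u^2+\sigma U\varphi^2$. If $g>0$ somewhere, then $\varphi^2\to\infty$ at infinity, and $\sigma\mathcal A\varphi_u^2=\frac12g(\log\varphi^2)_u$ is not integrable. If $g<0$ somewhere, then $\varphi^2$ is bounded away from zero near the puncture, where $\sigma U$ is not integrable. Hence $g=0$, and the limit vanishes.

**Theorem 4.** *Every subsonic stationary state satisfying (18) is linearly stable against spherical perturbations of the coordinates and the shift. The positive energy $\mathcal E$ does not increase, and $\delta r\to0$ uniformly on compact intervals of $u$.*

In particular, such a perturbation leaves no permanent change in the horizon radius.

### 3.6. Black holes with unequal masses

We finally restore the masses. Let $M=M_1+M_2$ and choose $0<\eta_\infty\le2/M$ in (5). Then $\eta_\infty M_i\le2$ for both black holes, whatever their ratio.

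By (6), the stationary damping of each isolated trumpet satisfies (14) with $\eta_0=\eta_\infty M_i$. It also satisfies $\eta\ge b$, and therefore (C) and (18). At the horizon, $\alpha\ge\sqrt{1-2M_i/R}$ gives $\rho\ge M_i/2$. Theorems 1, 2 and 4 now combine as follows.

**Theorem 5.** *For any mass ratio and any $0<\eta_\infty\le2/M$, the gauge (5) has exactly one subsonic stationary state with $F^i=0$ and bounded $\eta$ on the isolated trumpet of either mass $M_i$. This state is linearly stable in the sense of Theorem 4, and*

$$
1.11\le M_i\,\eta\big|_{\rm puncture}\le2.30,\qquad\tfrac14\le w\le1,\qquad 0.5M_i\le r_{\rm horizon}\le3.1M_i .
$$

*If $\eta_\infty\le1/M$, then $r_{\rm horizon}\le2.05M_i$.*

No constant damping can do the same. If $M_1\ge40M_2$ and $\eta\ge1/M_2$, Theorem 3 leaves the larger black hole without a subsonic stationary state.

## 4. Discussion

We have given a damping that adapts to the local mass, as (1) was designed to do, and have shown that it yields unique and stable stationary coordinates with bounds independent of the mass ratio. It needs no puncture masses or tracks, in contrast to [6, 7]. It avoids the small denominator of [5, 8, 10] and the memory term of the second order driver. The analysis also covers the constant values $1/M$ and $2/M$ in common use, and it reveals an upper limit on constant damping that is independent of the discretization.

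The theorems assume a non-spinning black hole whose slicing has already become the stationary trumpet. They do not describe orbital motion, tidal fields or the transition from wormhole data, and the stability is linear and spherical. For constant $\eta M$ between 2 and 40 we have not decided existence, although Theorems 1 and 4 apply whenever the state exists. Stationary states with a supersonic shell are not excluded. Finally, the earlier formulas have been tested in binary evolutions and (5) has not, so its effect on waveform accuracy remains to be measured.
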